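\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\on}{\operatorname}
\newcommand{\Bun}{\on{Bun}}
\newcommand{\Higgs}{\on{Higgs}}
\newcommand{\Hom}{\on{Hom}}
\newcommand{\Ext}{\on{Ext}}
\newcommand{\ad}{\mathrm{ad}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Gm}{\mathbb{G}_m}
\newcommand{\TT}{\mathbb{T}}
\newcommand{\HH}{\mathbb{H}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cZ}{\mathcal{Z}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\fg}{\mathfrak{g}}
\newcommand{\fh}{\mathfrak{h}}
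\newcommand{\fu}{\mathfrak{u}}
\newcommand{\fv}{\mathfrak{v}}
\newcommand{\fz}{\mathfrak{z}}
\newcommand{\ff}{\mathfrak{f}}
\newcommand{\sH}{\mathsf{H}}

\begin{document}

\title{On the Cokernel of the Kirwan Map for Moduli of $G$-Higgs Bundles}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $C$ be a curve of genus $g\geq 2$ and $G$ a connected complex reductive group. We prove that the Kirwan map for semistable $G$-Higgs bundles fails to be surjective on \emph{every} connected component, unless $G$ has connected center and all its simple factors have type $A$. The exception is exact: these are precisely the groups for which tautological classes generate the pure cohomology of the stable locus, on any given component. For almost simple $G$ outside type $A$ we compute the cokernel in a range of degrees. For $g$ above an explicit bound, the first non-tautological class has degree exactly $4(g-1)(h^\vee-1)+2j_0(h^\vee-2)$, where $h^\vee$ is the dual Coxeter number and $j_0\in\{1,2\}$ is explicit.
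\end{abstract}

\maketitle

\section{Introduction}
Fix a smooth connected complex projective curve $C$ of genus $g\geq2$ and a connected complex reductive group $G$ with center $Z$. Each topological type $\eta\in\pi_1(G)$ gives:
\begin{itemize}
\item the stack $\cM_\eta$ of semistable $G$-Higgs bundles of type $\eta$, with its open substack $\cM^s_\eta$ of stable ones;
\item the moduli space $p:\cM_\eta\to M_\eta$, with its stable locus $M^s_\eta$.
\end{itemize}
Twisting by $Z$-bundles makes the finite group $\Gamma=H^1(C,\pi_0(Z))$ act on their cohomology. All cohomology has rational coefficients unless others are indicated.

\subsection{Kirwan Map}
Forgetting the Higgs field defines the \emph{Kirwan map}
\[
\kappa_\eta:H^*(\Bun_{G,\eta})\longrightarrow H^*(\cM_\eta).
\]
Classes in its image are called \emph{tautological}. The stack $\cM_\eta^s$ is smooth, and restriction to it gives a map to the pure part of its cohomology,
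\[
\kappa^s_\eta:H^*(\Bun_{G,\eta})\longrightarrow PH^*(\cM^s_\eta):=\bigoplus_kW_kH^k(\cM^s_\eta).
\]

The map $\kappa_\eta$ is onto for $GL_n$ in coprime degree \cite{Markman} and for $GL_2$ in all degrees \cite{DWWW}. For $SL_n$ the action of $\Gamma$ obstructs surjectivity \cite{Hitchin,HT}. Cliff, Nevins and Shen \cite{CNS} extended this obstruction to every $G$ with disconnected center, for $\eta$ in one particular coset of $\pi_1(Z^\circ)$. For semisimple $G$ that coset is a single component. They expected surjectivity whenever $Z$ is connected.

\subsection{Main Theorems}
Say that $G$ is \emph{of $GL$ type} if $Z$ is connected and all simple factors of $G$ have type $A$. Equivalently, $G/Z^\circ$ is a product of groups $PGL_n$.

\begin{thm}\label{main}
For every $G$, every $C$ and every $\eta\in\pi_1(G)$:
\begin{enumerate}
\item The regular representation $\Q[\Gamma]$ is contained in each of $H^*(M_\eta)$, its image in $H^*(\cM_\eta)$, $IH^*(M_\eta)$, $IH^*(\cM_\eta)$ and $PH^*(\cM_\eta^s)$.
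\item If $G$ is not of $GL$ type, then $p^*H^*(M_\eta)\not\subseteq\on{Im}\kappa_\eta$. In particular $\kappa_\eta$ is not surjective.
\item The map $\kappa^s_\eta$ is surjective if and only if $G$ is of $GL$ type.
\end{enumerate}
Moreover:
\begin{enumerate}
\item[(4)] There is some $\eta$ with $\kappa_\eta$ surjective if and only if $G$ is of $GL$ type.
\end{enumerate}
\end{thm}

Part (1) removes the restriction on $\eta$ from \cite[Theorem 1.1]{CNS}. Part (2) disproves the expectation above, for example for $SO_5$ and $E_8$, and part (4) shows that its hypothesis on $G$ is optimal.

The second theorem locates the failure. Let $G$ be almost simple, with highest root $\beta$ and dual Coxeter number $h^\vee$. Put
\[
D_j=4(g-1)(h^\vee-1)+2j(h^\vee-2).
\]
Let $L\subset G$ be the centralizer of $\beta^\vee$. Outside type $A$, let $r$ be the least codimension of a proper parabolic subgroup of $L$:
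\[
\begin{array}{c|cccccccc}
&B_n\,(n\ge3)&C_n\,(n\ge2)&D_n\,(n\ge4)&G_2&F_4&E_6&E_7&E_8\\ \hline
h^\vee&2n-1&n+1&2n-2&4&9&12&18&30\\
r&1&2n-3&1&1&5&5&10&27
\end{array}
\]
Outside type $C$, let $J$ be the set of positive integers. In type $C$, let $J$ consist of the even positive integers if $\eta=0$, and of the odd ones otherwise. Put $j_0=\min J$. For $j\in J$ let $S_j=\on{Sym}^jC$, except that for $G=Sp_{2n}$ we let $S_j$ be the pullback of $\on{Sym}^jC$ along the squaring map $\on{Pic}^{j/2}C\to\on{Pic}^jC$.

\begin{thm}\label{sharp}
Let $G$ be almost simple and $\eta\in\pi_1(G)$.
\begin{enumerate}
\item The map $\kappa_\eta$ is bijective in degrees $k\le D_0-2$.
\item If $G$ is not of type $A$, then in each degree $k\leq D_0+r(g-1)-4$ the map $\kappa_\eta$ is injective, with cokernel isomorphic to
\[
\bigoplus_{j\in J}H^{k-D_j}\big(\Bun_{L_\ad,0}\times S_j\big).
\]
\item If in addition $r(g-1)\geq2j_0(h^\vee-2)+4$, then $\kappa_\eta$ is bijective in all degrees below $D_{j_0}$, and its cokernel in degree $D_{j_0}$ is one-dimensional.
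\end{enumerate}
\end{thm}

The inequality in (3) holds for $g>2h^\vee$ in types $B$ and $D$, and for $g\geq9$ in the other columns of the table. For $E_8$ and $g\geq4$, for instance, the first non-tautological class has degree $116g-60$.

\begin{remark}
Two questions are not decided here. One is the exact first degree in small genus. The other is surjectivity on all of $\cM_\eta$, rather than on the pure cohomology of $\cM^s_\eta$, when $G$ is of $GL$ type and there are strictly semistable points. For Borel--Moore analogues in that setting, see \cite{DHKSV}.
\end{remark}

\subsection{Strategy of Proof}
Theorem \ref{main}(1) follows the localization method of \cite{CNS}. In place of their regular nilpotent Higgs bundle we use the minuscule fixed points studied in \cite{HH,Gonzalez}. These exist in every topological type, and form a $\Gamma$-cover of a variety with nonzero Euler characteristic.

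For adjoint groups outside type $A$, we twist Hitchin's uniformizing Higgs bundle by a bundle for a disconnected centralizer. Such Higgs bundles appear in \cite{Gothen,Collier,BCGT}. They give fixed components that tautological classes cannot distinguish, and components of the nilpotent cone that the mapping class group permutes. That group then takes over the role of $\Gamma$; its action was studied for $SL_2$ in \cite{DWW}. The positive half of (3) is Markman's diagonal argument, applied to pure cohomology in the manner of \cite{MN}.

For Theorem \ref{sharp} we use the Harder--Narasimhan stratification of the singular stack of all Higgs bundles, as \cite{DWWW} do in rank two. In low degrees only the strata attached to the highest root contribute. Their local cohomology in degree $i$ has weight $i-1$, so it produces new classes instead of relations.

\section{Notation and Basic Facts}
\subsection{Notation}
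Write $K$ for the canonical bundle, $E(V)$ for the vector bundle associated to a principal bundle $E$ and a representation $V$, and $\Higgs_G$ for the classical stack of all $G$-Higgs bundles. Fix a maximal torus and a Borel subgroup containing it. A Higgs bundle $(E,\theta)$ is stable (semistable) if $\deg E_P(\fu_P)<0$ ($\le0$) for all $\theta$-compatible reductions $E_P$ to proper parabolics $P$, where $\fu_P$ is the nilradical. We write $\HH^i(V)$ for the hypercohomology of $\theta:E(V)\to E(V)\otimes K$, placed in degrees $0,1$.

Sheaves and mixed Hodge modules on quotient stacks are defined by finite-dimensional approximation. We abbreviate $[-2n](-n)$ to $\langle n\rangle$. Intersection cohomology is graded so that there are natural maps $H^k\to IH^k$.

\subsection{Basics on the Moduli Stacks}
We use the following known facts for semisimple $G$. Put $N=(g-1)\dim G$.
\begin{itemize}
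\item The algebra $H^*(\Bun_{G,\eta})$ is freely generated by the K\"unneth components of the basic characteristic classes of the universal bundle \cite{AB}. Hence it is pure. It is pulled back from $\Bun_{G_\ad}$, so $\Gamma$ acts trivially on it.
\item The stack $\Higgs_{G,\eta}$ is an irreducible local complete intersection of dimension $2N$, and its nilpotent cone has dimension $N$ \cite{BD,Ginzburg}.
\item The Hitchin map on $M_\eta$ is proper \cite{Faltings}. Its zero fiber $\Lambda$ is therefore projective, and scaling gives $H^*(M_\eta)\cong H^*(\Lambda)$.
\item A polystable Higgs bundle is stable exactly when its automorphism group is finite. The stack $\cM_\eta^s$ is smooth and Deligne--Mumford, with tangent spaces $\HH^1(\fg)$, and $H^*(\cM^s_\eta)=H^*(M^s_\eta)$.
\end{itemize}

\begin{lemma}\label{kernel}
For semisimple $G$, the kernel of $p^*:H^k(M_\eta)\to H^k(\cM_\eta)$ lies in $W_{k-1}$.
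\end{lemma}
\begin{proof}
The stable locus is dense. By \cite[Theorem 2.11]{ER} there is therefore a Deligne--Mumford stack $\cM'\to\cM_\eta$ whose coarse space $M'$ is projective and surjective over $M_\eta$. A class killed by $p^*$ vanishes in $H^*(\cM')=H^*(M')$. It thus vanishes on a resolution $\Lambda'$ of the preimage of $\Lambda$ in $M'$. The kernel of $H^k(\Lambda)\to H^k(\Lambda')$ is $W_{k-1}$ by \cite[Proposition 8.2.5]{Deligne}.
\end{proof}

\subsection{Reduction to Semisimple Groups}
\begin{lemma}\label{reduction}
It suffices to prove Theorem \ref{main} for $G'=G/Z^\circ$. If $\eta'\in\pi_1(G')$ is the image of $\eta$, then $\kappa_\eta$ (respectively $\kappa^s_\eta$) is onto if and only if $\kappa_{\eta'}$ (respectively $\kappa^s_{\eta'}$) is.
\end{lemma}
\begin{proof}
Put $A=G/[G,G]$. The isogeny $G\to G'\times A$ has kernel $\Delta\subset Z^\circ$, and it makes each component of the moduli stacks for $G$ a $\Bun_\Delta$-torsor over the corresponding component for $G'\times A$. The group $H^1(C,\Delta)$ acts through the identity component of $\Bun_{Z^\circ}$, hence trivially on cohomology and intersection cohomology. Thus
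\[
H^*(\cM_{G,\eta})\cong H^*(\cM_{G',\eta'})\otimes H^*(\Bun_{A,0}).
\]
The same holds for $\Bun$, $\cM^s$ and $IH^*$, and for the moduli spaces with a power of the Jacobian in place of $\Bun_{A,0}$. These isomorphisms respect $\kappa$, $p^*$, weights and $\Gamma$, which acts trivially on the second factor. Finally, $Z(G')=\pi_0(Z)$, and $\pi_1(G)\to\pi_1(G')$ is onto.
\end{proof}

From now on $G$ is semisimple, except in Section \ref{sec:GL}.

\section{Equivariant Cohomology and the Action of $Z$-Bundles}
\subsection{Stable Fixed Points}\label{sec:fixed}
Let $\TT=\Gm$ act by $\theta\mapsto t^2\theta$, and write $H^*_\TT(\mathrm{pt})=\Q[u]$. For any of our spaces or stacks $X$, the Gysin sequence
\begin{equation}\label{gysin}
H^{k-2}_\TT(X)(-1)\xrightarrow{\ u\ }H^k_\TT(X)\longrightarrow H^k(X)
\end{equation}
is exact and $\Gamma$-equivariant. It stays exact after applying $\on{Gr}^W_k$ or $W_k$, and it has an analogue for $IH^*$.

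Suppose $x=(E,\theta)$ is stable and $\lambda:\Gm\to\on{Aut}E$ satisfies $\lambda(t)\theta=t^2\theta$. Then $\TT$ acts on $\HH^1(\fg)$, commuting with the finite group $\on{Aut}(x)$. In terms of the weight spaces of $\lambda$,
\begin{equation}\label{tangent}
\HH^1(\fg)^\TT=\HH^1\big(E(\fg)_0\to E(\fg)_2\otimes K\big).
\end{equation}
By the slice theorem, $M^s_\eta$ is modeled near $x$ on $\HH^1(\fg)/\on{Aut}(x)$, and its fixed locus on $\HH^1(\fg)^\TT/\on{Aut}(x)$. After replacing $\TT$ by a finite cover, such a model exists at every stable fixed point. So the connected components $\Phi$ of $(M_\eta^s)^\TT$ are irreducible.

If $\Phi$ has codimension $a$, it has a class $[\Phi]\in W_{2a}H^{2a}_\TT(M^s_\eta)$. At a point of $\Phi$ this class restricts to a nonzero multiple of $u^a$, since the normal weights are nonzero. At all other fixed points it restricts to zero.

\subsection{Variant Classes in Every Component}
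\begin{lemma}\label{borel}
For every $\eta$ there is a smooth projective variety $\Phi\subset M^s_\eta$, open and closed in $M_\eta^\TT$, which is a $\Gamma$-torsor over a power of $C$.
\end{lemma}
\begin{proof}
Let $\alpha_i$ be the simple roots. Every nonzero class in the fundamental group of a simple adjoint group contains a minuscule coweight. So the image of $\eta$ in $\pi_1(G_\ad)$ is represented by a sum $\sum_{i\in I}\varpi_i^\vee$ of distinct fundamental coweights, with $I$ possibly empty.

Given $(y_i)\in C^I$, define a bundle $E$ for the maximal torus of $G_\ad$ by
\[
E(\fg_{\alpha_i})=K^{-1}(y_i)\quad(i\in I),\qquad E(\fg_{\alpha_i})=K^{-1}\quad(i\notin I).
\]
Its degree is $\sum_I\varpi_i^\vee-(g-1)\lambda$, where $\lambda$ is the sum of the positive coroots, so it has the required type. Let $\theta$ be the sum of the canonical sections of the line bundles $E(\fg_{\alpha_i})\otimes K$. Then $\lambda(t)\theta=t^2\theta$.

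Generically $\theta$ is regular nilpotent, and so lies in a unique Borel subalgebra. Hence the only compatible parabolic reductions are the standard ones. Every positive root has negative degree on $E$, so $(E,\theta)$ is stable. The centralizer of a regular nilpotent in $G_\ad$ is unipotent, so the finite group $\on{Aut}(E,\theta)$ is trivial.

The points $y_i$ are recovered as the zeros of the simple root components of $\theta$. Thus $C^I$ injects into the fixed locus for $G_\ad$. By \eqref{tangent}, that locus is smooth along the image, with tangent space $\bigoplus_{i\in I}\cO(y_i)|_{y_i}$ of dimension $|I|$. The image is compact, so it is a connected component, isomorphic to $C^I$. Let $\Phi$ be its preimage in $M_\eta$. As the automorphism groups are trivial, the lifts of each point to $G$ form a $\Gamma$-torsor.
\end{proof}

\begin{prop}\label{variant}
Theorem \ref{main}(1) holds.
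\end{prop}
\begin{proof}
By the Lefschetz fixed point formula,
\[
\sum_k(-1)^k[H^k(\Phi)]=(2-2g)^{|I|}\,[\Q[\Gamma]]
\]
as virtual representations. So every irreducible rational representation $\sigma$ of $\Gamma$ occurs in $H^*(\Phi)$. By the localization theorem, $H^*_\TT(M_\eta)\to H^*_\TT(\Phi)=H^*(\Phi)[u]$ is onto after inverting $u$. It is therefore nonzero on $\sigma$-isotypic parts in some degree $k$. Its target is pure, so it remains nonzero on $\on{Gr}^W_k$.

Since $\Phi$ lies in the orbifold $M^s_\eta$, this map factors through each of $IH^*_\TT(M_\eta)$, $IH^*_\TT(\cM_\eta)$ and $H^*_\TT(\cM_\eta^s)$. Hence $\sigma$ occurs in
\[
\on{Gr}^W_kH^k_\TT(M_\eta),\quad IH^k_\TT(M_\eta),\quad IH^k_\TT(\cM_\eta),\quad W_kH^k_\TT(\cM^s_\eta).
\]
In each case take the least $k$ for which it occurs. Then \eqref{gysin} shows that $\sigma$ occurs in the corresponding nonequivariant group. By Lemma \ref{kernel} it also occurs in $p^*H^*(M_\eta)$. As $\Gamma$ is abelian, $\Q[\Gamma]$ contains each $\sigma$ exactly once.
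\end{proof}

\section{Interlude: Disconnected Centralizers}\label{sec:nilp}
In this section and the next, $G$ is simple, adjoint and not of type $A$, with universal cover $\widetilde G$. Take the nilpotent $e\in\fg$ listed below, and a corresponding homomorphism $\phi:SL_2\to\widetilde G$. Let $F$ and $\widetilde F$ be the centralizers of $\phi$ in $G$ and $\widetilde G$. The groups $F$ are given in \cite[\S13.1]{Carter}.
\[
\begin{array}{c|c|c}
G&e&F\\ \hline
B_n&[3,1^{2n-2}]&O_{2n-2}\\
C_n&[2^2,1^{2n-4}]&(O_2\times Sp_{2n-4})/\{\pm1\}\\
D_n&[3^2,1^{2n-6}]&S(O_2\times O_{2n-6})/\{\pm1\}\\
E_6,\ E_7,\ E_8&A_2&\text{two components, of type }2A_2,\ A_5,\ E_6\\
F_4&\widetilde A_1&\text{two components, of type }A_3\\
G_2&G_2(a_1)&\mathfrak S_3
\end{array}
\]
In each case there is a unique surjection $\epsilon:F\to\Z/2$. The table shows that elements outside its kernel act by $-1$ on the center of $\ff=\on{Lie}F$.

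\begin{lemma}\label{center}
Both $Z(\widetilde G)$ and $\phi(-1)$ lie in $\widetilde F^\circ$.
\end{lemma}
\begin{proof}
For $G_2$ both are trivial, since $e$ is even. In the other cases $\phi$ is principal in a Levi subgroup $L'\subset\widetilde G$. The simple roots of $L'$ are one short root in types $B,C,F$, and two adjacent roots in types $D,E$.

These roots span a direct summand of the weight lattice. Indeed, a short simple root pairs to $-1$ with an adjacent coroot. For a subdiagram $\alpha_1,\alpha_2,\alpha_3$ of type $A_3$, the pairing of $\alpha_1,\alpha_2$ with $\alpha_2^\vee,\alpha_3^\vee$ is unimodular. Hence $Z(L')$ is connected. It lies in $\widetilde F$, and contains $Z(\widetilde G)$ and $\phi(-1)$.
\end{proof}

\begin{lemma}\label{reps}
Let $\eta\in\pi_1(G)$ and $0\ne\nu\in H^1(C,\Z/2)$. There is a homomorphism $\rho$ from $\pi_1(C)$ to a compact subgroup of $F$ such that $\epsilon\rho=\nu$, $\ff^\rho=0$, and the associated $G$-bundle has type $\eta$.
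\end{lemma}
\begin{proof}
Choose standard generators $a_i,b_i$ of $\pi_1(C)$ so that $\nu$ is nonzero only on $a_1$. Let $U\subset\widetilde F$ be maximal compact, and write $U^\circ=SU'$ with $S$ a central torus and $U'$ semisimple. Let $z\in Z(\widetilde G)$ correspond to $\eta$; then $z\in U^\circ$ by Lemma \ref{center}. We construct lifts $A_i,B_i\in U$ of $\rho(a_i),\rho(b_i)$ with $\prod[A_i,B_i]=z$.

The Lie algebra of $U'$ has Cartan subalgebras $\mathfrak t_1,\mathfrak t_2$ with zero intersection: it is generated by two elements, and we take a Cartan subalgebra through each. By conjugacy of Cartan subalgebras, we can choose $A_1$ with $\epsilon(A_1)\neq0$ and $\on{Ad}(A_1)\mathfrak t_1=\mathfrak t_2$. Choose $s\in S$ with $z\in s^{-2}U'$. Put $B_1=st$, where $t$ generates a dense subgroup of $\exp\mathfrak t_1$.

Then $A_1$ and $B_1$ have no common nonzero fixed vector in $\ff$, and $[A_1,B_1]\in s^{-2}U'$. Every element of a compact connected semisimple group is a commutator \cite{Goto}. So $[A_1,B_1]^{-1}z=[A_2,B_2]$ with $A_2,B_2\in U'$. Take the remaining $A_i,B_i$ to be $1$.
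\end{proof}

\section{The Main Construction}
\subsection{Higgs Bundles Labeled by Double Covers}
Let $\gamma:\Gm\to G$ be the restriction of $\phi$ to the diagonal torus, with weight spaces $\fg_i$, so that $e\in\fg_2$. For $\rho$ as in Lemma \ref{reps}, let $E_\rho$ be the flat $F$-bundle. Extend the structure group of $K^{-1/2}\times E_\rho$ along $\Gm\times F\to G$, using $\gamma$ on the first factor. The element $e$ defines a Higgs field on the resulting bundle. Call this Higgs bundle $x_\rho$. It is $\TT$-fixed, and it has type $\eta$ because $\gamma$ lifts to $\widetilde G$.

Let $\cN\subset\Higgs_G$ be the locally closed substack where $\theta$ lies in the orbit of $e$ at every point of $C$. A point of $\cN$ amounts to a reduction of the $G\times\Gm$-bundle $E\times K$ to the stabilizer $Q$ of $e$. This group is the product of $Z_G(e)$ and the torus $\{(\gamma(t),t^{-2})\}$, which meet in $\gamma(\pm1)$. So $\pi_0(Q)=\pi_0(F)$ by Lemma \ref{center}. Applying $\epsilon$ gives a locally constant invariant
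\[
\nu:\cN\longrightarrow H^1(C,\Z/2),\qquad \nu(x_\rho)=\epsilon\rho.
\]
It is defined equally well for families of curves.

\begin{lemma}\label{construction}
The Higgs bundle $x_\rho$ is stable. It lies on an $N$-dimensional irreducible component of $\Lambda$ whose general point is in $\cN$ and has invariant $\epsilon\rho$. The general point of the component of $(M^s_\eta)^\TT$ through $x_\rho$ is also in $\cN$, with invariant $\epsilon\rho$.
\end{lemma}
\begin{proof}
The Higgs bundle $x_\rho$ is induced from the uniformizing solution of Hitchin's equations for $SL_2$ \cite{Hitchin} and a unitary flat $F$-bundle. So it is polystable. The kernel of $\on{ad}\theta$ is
\[
\mathcal K=\bigoplus_{i\geq0}K^{-i/2}\otimes E_\rho(\fg_i^e).
\]
Each $E_\rho(\fg_i^e)$ is unitary flat, so $H^0(\mathcal K)=\ff^\rho=0$ and $x_\rho$ is stable.

The stack $\cN$ is smooth, with deformations at $x_\rho$ governed by $H^*(C,\mathcal K)$. Its dimension there is
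\[
-\chi(\mathcal K)=(g-1)\sum_i(i+1)\dim\fg^e_i=N.
\]
This is the dimension of the nilpotent cone, which proves the second assertion.

Finally, $\on{ad}e:\fg_0\to\fg_2$ is onto with kernel $\ff$, so \eqref{tangent} equals $H^1(C,E_\rho(\ff))$. Deformations of the $F$-bundle $E_\rho$ therefore fill a neighborhood of $x_\rho$ in the fixed locus. They lie in $\cN$ and have invariant $\epsilon\rho$. This condition is constructible and the fixed component is irreducible.
\end{proof}

\begin{prop}\label{stablefail}
The map $\kappa^s_\eta$ is not surjective.
\end{prop}
\begin{proof}
Suppose it is. Induction on degree in \eqref{gysin} shows that $H^*(\Bun_{G,\eta})[u]$ maps onto $\bigoplus_kW_kH^k_\TT(\cM^s_\eta)$.

The restriction of this map to $x_\rho$ is computed from the characteristic classes of a $G$-bundle on $C\times B\TT$. That bundle is induced from $E_\rho$ and a $\Gm$-bundle independent of $\rho$. The unitary flat bundle $E_\rho$ has no nonzero rational characteristic classes of positive degree. So the restriction does not depend on $\rho$.

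Now choose $\rho,\rho'$ with $\epsilon\rho\ne\epsilon\rho'$. By Lemma \ref{construction}, the fixed component $\Phi$ through $x_\rho$ does not contain $x_{\rho'}$. The pure class $[\Phi]$ of Section \ref{sec:fixed} has different restrictions to these two points, a contradiction.
\end{proof}

\subsection{Action of the Mapping Class Group}
Fix $y\in C$, and let $R_B\subset\Hom(\pi_1(C,y),G)$ be the variety of representations of type $\eta$.

\begin{lemma}\label{betti}
There are isomorphisms $H^*(M_\eta)\cong H^*(R_B/\!\!/G)$ and $H^*(\cM_\eta)\cong H^*_G(R_B)$. They respect $p^*$ and the K\"unneth components of the characteristic classes of the universal bundles.
\end{lemma}
\begin{proof}
Write $\cM_\eta=[R_D/G]$, where $R_D$ parametrizes semistable Higgs bundles framed at $y$. Let $G_c\subset G$ be maximal compact. Let $R$ be the space of solutions of Hitchin's equations on a fixed $G_c$-bundle of type $\eta$, modulo gauge transformations trivial at $y$. There are $G_c$-maps $R_D\leftarrow R\to R_B$, under which the universal bundles pull back to the same topological bundle.

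By nonabelian Hodge theory \cite[\S\S7, 9]{Simpson}, these maps give homeomorphisms $M_\eta\cong R/G_c\cong R_B/\!\!/G$. They also send each $G_c$-orbit by a homotopy equivalence to the closed $G$-orbit over the same point.

An affine $G$-variety retracts $G_c$-equivariantly, over its quotient, onto its Kempf--Ness set. That set is proper over the quotient, and each of its fibers is a $G_c$-orbit homotopy equivalent to the closed $G$-orbit \cite{Schwarz}. Hence, for each of the three homotopy quotients, the stalks of the direct image of $\Q$ on $M_\eta$ are the equivariant cohomology groups of these orbits. The two maps therefore induce isomorphisms of direct images, and so of cohomology.
\end{proof}

\begin{prop}\label{coarsefail}
We have $p^*H^{2N}(M_\eta)\not\subseteq\on{Im}\kappa_\eta$.
\end{prop}
\begin{proof}
By Lemma \ref{betti}, the assertion does not depend on the complex structure of $C$. The lemma also makes $p^*$ and $\kappa_\eta$ equivariant for the mapping class group $\on{Mod}$ of $(C,y)$.

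On $H^{2N}(\Bun_{G,\eta})$ this group acts through an algebraic representation of $Sp_{2g}$, by the Atiyah--Bott description. Its image $Sp_{2g}(\Z)$ is Zariski dense in the connected group $Sp_{2g}$. So any subquotient on which $\on{Mod}$ acts through a finite group is a trivial representation. We exhibit a quotient of $p^*H^{2N}(M_\eta)$ that violates this.

Let $V\subset H_{2N}(\Lambda)=H_{2N}(M_\eta)$ be the span of the classes of the $N$-dimensional irreducible components of $\Lambda$. These classes are linearly independent and annihilate $W_{2N-1}$. By Lemma \ref{kernel}, $V^*$ is a quotient of $p^*H^{2N}(M_\eta)$.

Choose a family of pointed curves over a smooth connected variety $B$ with $\pi_1(B)\to\on{Mod}$ onto; pointed tricanonically embedded curves will do. The relative Higgs moduli space is homeomorphic over $B$ to the flat bundle with fiber $R_B/\!\!/G$ \cite[\S9]{Simpson}. Shrinking $B$ in the Zariski topology keeps $\pi_1(B)\to\on{Mod}$ onto. We may thus assume that the $N$-dimensional components of the nilpotent cones form a flat projective family over a finite \'etale cover of $B$. We may also assume that the property of meeting $\cN$ densely, and the invariant $\nu$ when it holds, are locally constant on that cover.

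Take $C$ to be a fiber of this family. Then $\on{Mod}$ permutes the given basis of $V$, compatibly with its action on the invariants in $H^1(C,\Z/2)$. All nonzero invariants occur, by Lemmas \ref{reps} and \ref{construction}. So $\on{Mod}$ acts on $V^*$ nontrivially and through a finite group.
\end{proof}

\section{Groups of $GL$ Type and the Proof of Theorem \ref{main}}\label{sec:GL}
We use \cite[Lemma 4]{Markman}, which says the following. Let $V_{-1}\xrightarrow{a}V_0\xrightarrow{b}V_1$ be a complex of vector bundles on a smooth variety, of virtual rank $d-2$ with $d\geq2$ even. Suppose $a$ is injective as a map of sheaves. Suppose also that $\on{coker}b$ and $\on{coker}a^*$ are line bundles on a smooth subvariety $\Delta$ of codimension $d$. Then $c_d(V_\bullet)=[\Delta]$.

\begin{prop}\label{GL}
For $G=GL_n$, the map $\kappa^s_\eta$ is surjective for every $\eta$.
\end{prop}
\begin{proof}
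Here $M^s_\eta$ is smooth of dimension $d=2+n^2(2g-2)$, and $\cM_\eta^s$ is a $\Gm$-gerbe over it. The ring $H^*(\cM^s_\eta)$ is a polynomial ring over $H^*(M^s_\eta)$ on the tautological class $c_1(E|_y)$. It suffices to show that $p^*\xi$ is tautological for $\xi\in W_kH^k(M_\eta^s)$.

The spectral correspondence identifies $M^s_\eta$ with an open subset of a projective moduli space of semistable sheaves on the surface $S=\mathbb P(K\oplus\cO)\supset T^*C$. Let $\mathcal G$ be the universal sheaf on $\cM^s_\eta\times S$. It has a two-term resolution by twists of the pullback of the universal bundle on $C$. So the K\"unneth components of $\on{ch}(\mathcal G)$ are tautological.

There is a smooth projective variety $\overline Y$ carrying a family $\cF$ of semistable sheaves, whose classifying map is generically finite onto the closure of $M^s_\eta$. To get it, take the fine projective moduli space of stable pairs consisting of a semistable sheaf and a section of a large twist \cite{LePotier}. This is a bundle of projective spaces over $M^s_\eta$; resolve the closure of a rational multisection. Let $Y\subset\overline Y$ be the preimage of $M^s_\eta$. The map $f:Y\to M^s_\eta$ is proper.

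On $\overline Y\times\cM^s_\eta$ consider $V_\bullet=R\Hom_S(\cF,\mathcal G)[1]$, a three-term complex of virtual rank $d-2$. The canonical bundle of $S$ is trivial on $T^*C$, so $\Ext^2(\cF_v,\mathcal G_x)=\Hom(\mathcal G_x,\cF_v)^*$. The two sheaves have the same Hilbert polynomial, $\cF_v$ is semistable and $\mathcal G_x$ is stable. So any nonzero map between them is an isomorphism.

The two cokernels in Markman's lemma are thus supported on $\Delta=Y\times_{M^s_\eta}\cM^s_\eta$. This is the transverse pullback of the diagonal of $M^s_\eta$. The cokernels are line bundles on it, by base change from the case of the diagonal \cite[proof of Theorem 1]{Markman}. Applying the lemma on approximations of the stack gives $c_d(V_\bullet)=[\Delta]$.

The class $f^*\xi$ lies in $W_kH^k(Y)$, so it extends to a class $\overline\xi$ on $\overline Y$. Then
\[
\deg(f)\,p^*\xi=\int_{\overline Y}\overline\xi\cdot c_d(V_\bullet),
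\]
and the right side is tautological by Grothendieck--Riemann--Roch.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
By Lemma \ref{reduction} we may take $G$ semisimple. Part (1) is Proposition \ref{variant}. If $Z\neq1$, then (1) implies (2) and (3), because tautological classes are $\Gamma$-invariant.

If $Z=1$, then $G$ is a product of simple adjoint groups, and the K\"unneth formula reduces us to the factors. A factor outside type $A$ gives (2) and the failure in (3), by Propositions \ref{coarsefail} and \ref{stablefail}. If all factors have type $A$, then $\kappa^s_\eta$ is onto by Proposition \ref{GL} and Lemma \ref{reduction}. In that case $\kappa_\eta$ is onto when the degree in each factor $PGL_n$ is prime to $n$, by \cite[Theorem 7]{Markman}. Together with (2), this proves (4).
\end{proof}

\section{Unstable Strata and the Proof of Theorem \ref{sharp}}
Let $G$ be almost simple, and put $c=2g-2$ and $m=h^\vee-2$. The coroot $\beta^\vee$ defines a grading $\fg=\bigoplus_{|i|\le2}\fg(i)$, with $\dim\fg(\pm2)=1$ and $\dim\fg(\pm1)=2m$. The bracket $\fg(-1)\times\fg(-1)\to\fg(-2)$ is nondegenerate. In this notation
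\[
D_j=(2m+2)c+2mj.
\]
Let $P_\beta$ be the standard parabolic with Levi factor $L$. Outside type $A$ the root $\beta$ is a fundamental weight, or twice one in type $C$, so $P_\beta$ is maximal.

We use three standard properties of the perverse $t$-structure \cite{BBD}.
\begin{itemize}
\item[(P1)] If $X$ is locally cut out by $a$ equations in a smooth stack of dimension $n$, then $\Q_X\in{}^pD^{\geq n-a}$.
\item[(P2)] The functors $f_!$ for affine $f$, and $i^!$ for a closed immersion $i$, preserve ${}^pD^{\geq n}$.
\item[(P3)] An object of ${}^pD^{\geq n}$ with support of dimension at most $d$ has no cohomology sheaves in degrees below $n-d$.
\end{itemize}

\subsection{Local Cohomology of a Stratum}
Scaling the Higgs field gives $H^*(\Higgs_{G,\eta})=H^*(\Bun_{G,\eta})$. So $\kappa_\eta$ is restriction to the open substack $\cM_\eta$.

The complement has the Harder--Narasimhan stratification \cite{DP}, \cite[\S4]{FHZ}. A stratum is indexed by a proper standard parabolic $P$, with Levi factor $L_P$, and a lift $\mu\in\pi_1(L_P)$ of $\eta$ giving positive degree to every $Z(L_P)^\circ$-weight space of $\fu_P$. Let $\cZ_\mu$ be the stack of semistable $L_P$-Higgs bundles of type $\mu$. The stratum is its preimage in $\Higgs_P$. The strata can be ordered so that adding them to $\cM_\eta$ one at a time gives an exhaustion by open substacks of finite type. Let $\sH^*_\mu$ be the cohomology with supports in the stratum, at the step where it is added.

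Let $q:\cC_\mu\to\cZ_\mu$ be the preimage of $\cZ_\mu$ in $\Higgs_{P^-}$, where $P^-$ is the opposite parabolic. Braden's theorem \cite{Braden}, which holds for stacks \cite[\S3]{Descombes}, identifies two functors to sheaves on $\cZ_\mu$. One is $!$-pullback to the stratum followed by $*$-pushforward. The other is $*$-pullback to $\cC_\mu$ followed by $q_!$. Hence
\begin{equation}\label{braden}
\sH^*_\mu\cong H^*(\cZ_\mu,q_!\Q).
\end{equation}
The comparison map is built from adjunctions and base change, so it respects mixed Hodge structures.

\begin{prop}\label{vanishing}
We have $\sH^i_\mu=0$ for $i<D_0+c\dim L/(L\cap P)$.
\end{prop}
\begin{proof}
We bound the stalks of $q_!\Q$. Fix a point of $\cZ_\mu$, and let $\fv$ be a $Z(L_P)^\circ$-weight space in the opposite nilradical $\fu^-$. The associated Higgs vector bundle is semistable of negative slope. So $\HH^0(\fv)=0$, and $h^1(\fv)-h^2(\fv)=c\dim\fv$, where $h^i=\dim\HH^i$.

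The unipotent radical of $P^-$ is an iterated central extension of these weight spaces. We can take the last one to be the weight space $\fz$ containing $\fg_{-\beta}$. At each step, lifting a Higgs bundle has an obstruction in $\HH^2(\fv)$, and the lifts form an $\HH^1(\fv)$-torsor over the zero scheme of the obstruction. By induction the schemes involved are affine, so the torsors are trivial.

The fiber of $q$ is therefore $X\times\HH^1(\fz)$, where $X$ is cut out by $h^2(\fu^-)$ equations in an affine space of dimension $h^1(\fu^-)-h^1(\fz)$. By (P1) and (P2), its compactly supported cohomology vanishes in degrees below
\[
h^1(\fu^-)-h^2(\fu^-)+h^1(\fz)\ \geq\ c\,(\dim\fu^-+\dim\fz).
\]

We count contributions to $\dim\fu^-+\dim\fz$. The root $-\beta$ contributes $2$. The roots of $\fg(-1)$ form $m$ pairs with sum $-\beta$. In each pair, either both roots lie in $\fu^-$, or one is a root of $L_P$ and the other lies in $\fz$. So each pair contributes at least $2$. The roots of $L$ contribute at least $\dim L/(L\cap P)$.
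\end{proof}

\subsection{Two Auxiliary Lemmas}
For the rest of this section, until the final proof, $G$ is not of type $A$. Put $\ell=r(g-1)$. The first lemma is a quantitative form of the dimension count in \cite[\S2.10]{BD}.

\begin{lemma}\label{codim}
Let $H=L_\ad$. The locus of non-semistable bundles has codimension at least $\ell$ in $\Bun_H$, and its preimage has codimension at least $\ell$ in $\Higgs_H$.
\end{lemma}
\begin{proof}
A Harder--Narasimhan stratum of $\Bun_H$ with parabolic $Q$ has codimension at least $(g-1)\dim H/Q\geq\ell$ \cite{AB}. Put $n=(g-1)\dim H$. The fiber of $\Higgs_H$ over $E$ has dimension $n+h^0(E(\fh))$. It therefore suffices to show that the stack of pairs $(E,\xi)$ with $0\neq\xi\in H^0(E(\fh))$ has dimension at most $n-\ell$.

The invariant polynomials of $\xi$ are constant. So its semisimple part reduces $E$ to a Levi subgroup $H'$, and is a constant element of $\on{Lie}Z(H')$. Grade $\fh'$ by an $\mathfrak{sl}_2$-triple for the generic orbit of the nilpotent part $\xi_n$. The Jacobson--Morozov reduction at the generic point extends over $C$, and $\xi_n$ becomes a section of $E(\fh'_{\geq2})$.

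The deformation complex $E(\fh'_{\geq0})\to E(\fh'_{\geq2})$ of this reduction and section is generically onto, so it has $\HH^2=0$. These data thus form a smooth stack of dimension
\[
(g-1)(\dim\fh'_0+\dim\fh'_1)-\deg E(\fh'_1).
\]
The last degree is nonnegative, since $\xi_n$ gives a generic isomorphism $E(\fh'_1)^*\to E(\fh'_1)$. Also $\dim\fh'_0+\dim\fh'_1=\dim H-o$, where $o$ is the dimension of the generic adjoint orbit of $\xi$. So the pairs of this kind have dimension at most $n-(g-1)o+\dim Z(H')$.

If $H'=H$, the orbit maps onto a nontrivial flag variety, so $o\geq r$. Otherwise $H'$ is the Levi factor of a proper parabolic $Q$, and $o\geq2\dim H/Q\geq r+\dim Z(H')$. The bound follows in both cases.
\end{proof}

The second lemma is an instance of the homogeneous Fourier transform \cite{Laumon}.

\begin{lemma}\label{duality}
Let $d:A_0\to A_1$ be a map of vector bundles of ranks $a_0,a_1$, and write $\pi$ for projections to the base. Then $\pi_!\Q_{\ker d}\cong\pi_!\Q_{\ker d^*}\langle a_0-a_1\rangle$.
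\end{lemma}
\begin{proof}
Let $\mathcal E$ be the derived $*$-extension of $\Q$ from $\mathbb A^1\smallsetminus\{1\}$ to $\mathbb A^1$. It has stalk $\Q$ at $0$, and $H^*_c(\mathbb A^1,\mathcal E)=0$. Pull it back to $A_0\times A_1^*$ by $(v,w)\mapsto w(dv)$. Its $!$-pushforward to $A_0$ is $\Q_{\ker d}\langle a_1\rangle$, and its $!$-pushforward to $A_1^*$ is $\Q_{\ker d^*}\langle a_0\rangle$. Now push both to the base.
\end{proof}

\subsection{The Strata of the Highest Root}
Let $P=P_\beta$. For an $L$-bundle $E$ of type $\mu$, put $\cL=E(\fg(2))$ and $j=\deg\cL$. The lifts $\mu$ of $\eta$ differ by multiples of the simple coroot outside $L$. That coroot pairs with $\beta$ to $2$ in type $C$, and to $1$ otherwise. In type $C$ the nonzero minuscule coweight pairs with $\beta$ to $1$. So $\mu\mapsto j$ is a bijection from the strata with parabolic $P_\beta$ onto $J$.

Let $Y_j$ be the stack of pairs $(E,s)$ with $E\in\Bun_{L,\mu}$ and $0\neq s\in H^0(\cL)$. It is the fiber product of $\Bun_{L,\mu}$ and $\on{Sym}^jC$ over $\Bun_{\Gm,j}$. Since $L\to L_\ad\times\Gm$ is an isogeny, $Y_j$ is \'etale over $\Bun_{L_\ad}\times\on{Sym}^jC$.

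The character $\beta$ generates the character group of $L$, except for $G=Sp_{2n}$, where it is twice a generator. The map from $\Bun_{L,\mu}$ to its component of $\Bun_{L/[L,L]}$ is a fibration. Its fibers are connected stacks of twisted $[L,L]$-bundles. As in \cite{AB}, their cohomology is pulled back isomorphically from a component of $\Bun_{L_\ad}$, and all such components have the same cohomology. Leray--Hirsch gives
\begin{equation}\label{Yj}
H^*(Y_j)\cong H^*(\Bun_{L_\ad,0})\otimes H^*(S_j).
\end{equation}
In particular $H^*(Y_j)$ is pure. Also $Y_j$ is connected, because $\on{Sym}^jC\to\on{Pic}^jC$ is onto on fundamental groups.

\begin{prop}\label{heis}
For $i\leq D_0+\ell-2$ we have $\sH^i_\mu\cong H^{i-1-D_j}(Y_j)(-D_j/2)$. This is pure of weight $i-1$.
\end{prop}
\begin{proof}
Put $\cF=q_!\Q$, and let $\cB\subset\Bun_{L,\mu}$ be the semistable locus.

\emph{Step 1: reduction to zero Higgs field.}
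Let $\mathcal W\subset\cZ_\mu$ be the closed substack where $E\notin\cB$. We claim that $H^i_{\mathcal W}(\cZ_\mu,\cF)=0$ for $i<D_0+\ell$.

The stack $\cZ_\mu$ is \'etale over $\Higgs_{L_\ad}\times\Higgs_{\Gm,j}$. Stratify the moduli space $\on{Pic}^jC\times H^0(K)$ of the second factor by smooth connected affine pieces $B$ on which $w=h^2(\fg(-2))$ is constant. The preimage $\iota:\cZ_B\to\cZ_\mu$ is a local complete intersection, say of dimension $\delta$, and $\iota$ is affine. As $\cF$ is an iterated extension of the complexes $\iota_!\iota^*\cF$, it is enough to prove the claim for each of these.

Run the lifting argument of Proposition \ref{vanishing} over $\cZ_B$. The hypercohomology of $\fg(-1)$ is locally computed by vector bundles $A^1\to A^2$ whose ranks differ by $2mc$, and the first lifts form the kernel of this map. The obstruction to the second lift cuts out a substack $\mathcal X$ by $w$ more equations. Finally $\cC_\mu|_{\cZ_B}$ is an affine bundle of rank $c+w$ over $\mathcal X$.

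By (P1), $\Q_{\mathcal X}\in{}^pD^{\geq\delta+2mc-w}$. The map $\mathcal X\to\cZ_\mu$ is affine, and the affine bundle adds $2c+2w$ to the degree. So (P2) gives
\[
\iota_!\iota^*\cF\in{}^pD^{\geq\delta+D_0}.
\]
By Lemma \ref{codim}, the support of this complex meets $\mathcal W$ in dimension at most $\delta-\ell$. Now (P2) and (P3) prove the claim.

Scaling contracts $\cZ_\mu\smallsetminus\mathcal W$ onto its zero section $\cB$, and $\cF$ is equivariant for scaling. With \eqref{braden} we get
\[
\sH^i_\mu\cong H^i(\cB,\cF|_\cB)\qquad(i\leq D_0+\ell-2).
\]

\emph{Step 2: linear duality.}
For $E\in\cB$ put $V=E(\fg(-1))$. It is semistable, of rank $2m$ and degree $-mj$, and the bracket gives $V\cong V^*\otimes\cL^{-1}$. Lifts of $E$ to $P^-/\exp\fg(-2)$ form a vector bundle over $\cB$ with fiber $H^1(V)$, of rank $m(c+j)$. Lifts to $P^-$ form an affine bundle of rank $g-1+j$ over that.

The vector bundle $\cU$ associated to $\fu^-$ depends only on the class $x\in H^1(V)$. Up to sign, $x\in H^1(V)=\Ext^1(\cL,V^*)$ is the class of the extension
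\[
0\to V^*\to\cU^*\to\cL\to0.
\]
A point of $\cC_\mu|_\cB$ is a lift to $P^-$ together with a section of $\cU\otimes K$. We have $\chi(\cU\otimes K)=(2m+1)(g-1)-(m+1)j$.

Apply Lemma \ref{duality} to a two-term complex computing the cohomology of $\cU\otimes K$. Serre duality gives
\[
\cF|_\cB\cong\pi_!\Q_{\mathcal T}\langle(m+1)c-mj\rangle,\qquad
\mathcal T=\{(E,x,\xi):\xi\in H^0(\cU^*)\}.
\]

\emph{Step 3: the two parts of $\mathcal T$.}
Let $s\in H^0(\cL)$ be the image of $\xi$. The closed part $s=0$ has fibers $H^1(V)\times H^0(V^*)$ over $\cB$. It contributes to $\cF|_\cB$ only in degrees at least
\[
2\big((m+1)c-mj+m(c+j)\big)=D_0+4m(g-1).
\]
The table in the introduction gives $r\le4m$, so these degrees are at least $D_0+\ell$.

The open part $s\neq0$ maps to the open substack $Y'_j\subset Y_j$ where $E\in\cB$. An extension of $\cL$ by $V^*$ with a lift of $s$ is the same as an extension of $\cL/s\cO$ by $V^*$. So this part is the vector bundle $\Ext^1(\cL/s\cO,V^*)$ over $Y'_j$, of rank $2mj$. Its contribution to $\cF|_\cB$ is $\tau_!\Q\langle D_j/2\rangle$, where $\tau:Y'_j\to\cB$ is the projection.

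The map $\tau$ is a $\Gm$-torsor followed by a projective morphism. For a $\Gm$-torsor $t$, both $t_!\Q[1]$ and $t_*\Q$ are cones of the Euler class $\Q\langle1\rangle\to\Q$. Hence $\tau_!\Q\cong\tau_*\Q[-1]$. In the stated range this gives
\[
\sH^i_\mu\cong H^{i-1-D_j}(Y'_j)(-D_j/2).
\]
Finally, the complement of $Y'_j$ in the smooth stack $Y_j$ has codimension at least $\ell$, by Lemma \ref{codim}. So we may replace $Y'_j$ by $Y_j$ in these degrees.
\end{proof}

\subsection{Proof of Theorem \ref{sharp}}
Put $\mathsf R^i=H^i(\Higgs_{G,\eta},\cM_\eta)$. There is an exact sequence
\[
\mathsf R^k\to H^k(\Bun_{G,\eta})\xrightarrow{\kappa_\eta}H^k(\cM_\eta)\to\mathsf R^{k+1}\to H^{k+1}(\Bun_{G,\eta}).
\]
The group $\mathsf R^i$ is the inverse limit of the finite-dimensional relative groups of our exhaustion. Those are built from the groups $\sH^*_\mu$ by long exact sequences. Proposition \ref{vanishing} gives $\mathsf R^i=0$ for $i<D_0$ in every type, which proves (1).

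Now suppose $G$ is not of type $A$. Since $P_\beta$ is maximal, no other proper standard parabolic contains $L$. By Proposition \ref{vanishing}, the strata with $P\neq P_\beta$ contribute nothing below degree $D_0+2\ell$. By Proposition \ref{heis}, every $\sH^i_\mu$ with $i\leq D_0+\ell-2$ is then pure of weight $i-1$. The connecting maps within this range go between different weights, so they vanish. Therefore
\[
\mathsf R^i\cong\bigoplus_{j\in J}H^{i-1-D_j}(Y_j)\qquad(i\leq D_0+\ell-3)
\]
as vector spaces. These groups have weight $i-1$, so they map to zero in the pure group $H^i(\Bun_{G,\eta})$. The exact sequence and \eqref{Yj} now give (2).

The inequality in (3) says that $D_{j_0}\leq D_0+\ell-4$. Since $m>0$, the numbers $D_j$ increase strictly. So the sum in (2) vanishes below degree $D_{j_0}$, and equals $H^0(Y_{j_0})=\Q$ in that degree. \qed

\begin{thebibliography}{DHKSV}

\bibitem[AB]{AB} M. Atiyah and R. Bott, \emph{The Yang--Mills equations over Riemann surfaces}, Philos. Trans. Roy. Soc. London A \textbf{308} (1983).

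\bibitem[BBD]{BBD} A. Beilinson, J. Bernstein and P. Deligne, \emph{Faisceaux pervers}, Ast\'erisque \textbf{100} (1982).

\bibitem[BD]{BD} A. Beilinson and V. Drinfeld, \emph{Quantization of Hitchin's integrable system and Hecke eigensheaves}, preprint.

\bibitem[BCGT]{BCGT} O. Biquard, B. Collier, O. Garc\'ia-Prada and D. Toledo, \emph{Arakelov--Milnor inequalities and maximal variations of Hodge structure}, Compos. Math. \textbf{159} (2023).

\bibitem[Br]{Braden} T. Braden, \emph{Hyperbolic localization of intersection cohomology}, Transform. Groups \textbf{8} (2003).

\bibitem[Ca]{Carter} R. Carter, \emph{Finite Groups of Lie Type}, Wiley, 1985.

\bibitem[CNS]{CNS} E. Cliff, T. Nevins and S. Shen, \emph{On the Kirwan map for moduli of Higgs bundles}, arXiv:1808.10311.

\bibitem[Co]{Collier} B. Collier, \emph{$SO(n,n+1)$-surface group representations and Higgs bundles}, Ann. Sci. \'Ec. Norm. Sup\'er. \textbf{53} (2020).

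\bibitem[DWWW]{DWWW} G. Daskalopoulos, J. Weitsman, R. Wentworth and G. Wilkin, \emph{Morse theory and hyperk\"ahler Kirwan surjectivity for Higgs bundles}, J. Differential Geom. (2011), 81--116.

\bibitem[DWW]{DWW} G. Daskalopoulos, R. Wentworth and G. Wilkin, \emph{Cohomology of $SL(2,\mathbb C)$ character varieties of surface groups and the action of the Torelli group}, arXiv:0808.0131.

\bibitem[DHKSV]{DHKSV} B. Davison, L. Hennecart, T. Kinjo, O. Schiffmann and E. Vasserot, \emph{Hecke operators on symplectic surfaces and $\chi$-independence}, arXiv:2607.01355.

\bibitem[Del]{Deligne} P. Deligne, \emph{Th\'eorie de Hodge III}, Publ. Math. IH\'ES \textbf{44} (1974).

\bibitem[Des]{Descombes} P. Descombes, \emph{Hyperbolic localization in Donaldson--Thomas theory}, arXiv:2506.22400.

\bibitem[DP]{DP} A. Dey and R. Parthasarathi, \emph{On Harder--Narasimhan reductions for Higgs principal bundles}, Proc. Indian Acad. Sci. Math. Sci. \textbf{115} (2005).

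\bibitem[ER]{ER} D. Edidin and D. Rydh, \emph{Canonical reduction of stabilizers for Artin stacks with good moduli spaces}, Duke Math. J. \textbf{170} (2021).

\bibitem[Fa]{Faltings} G. Faltings, \emph{Stable $G$-bundles and projective connections}, J. Algebraic Geom. \textbf{2} (1993).

\bibitem[FZ]{FHZ} A. Fernandez Herrero and S. Zhang, \emph{Meromorphic Hodge moduli spaces for reductive groups in arbitrary characteristic}, arXiv:2307.16755.

\bibitem[Gi]{Ginzburg} V. Ginzburg, \emph{The global nilpotent variety is Lagrangian}, Duke Math. J. \textbf{109} (2001).

\bibitem[Gon]{Gonzalez} M. Gonz\'alez, \emph{Very stable regular $G$-Higgs bundles}, arXiv:2503.01289.

\bibitem[Goth]{Gothen} P. Gothen, \emph{Components of spaces of representations and stable triples}, Topology \textbf{40} (2001).

\bibitem[Goto]{Goto} M. Got\^o, \emph{A theorem on compact semi-simple groups}, J. Math. Soc. Japan \textbf{1} (1949).

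\bibitem[HH]{HH} T. Hausel and N. Hitchin, \emph{Very stable Higgs bundles, equivariant multiplicity and mirror symmetry}, Invent. Math. \textbf{228} (2022).

\bibitem[HT]{HT} T. Hausel and M. Thaddeus, \emph{Mirror symmetry, Langlands duality, and the Hitchin system}, Invent. Math. \textbf{153} (2003).

\bibitem[Hi]{Hitchin} N. Hitchin, \emph{The self-duality equations on a Riemann surface}, Proc. London Math. Soc. \textbf{55} (1987).

\bibitem[La]{Laumon} G. Laumon, \emph{Transformation de Fourier homog\`ene}, Bull. Soc. Math. France \textbf{131} (2003).

\bibitem[LP]{LePotier} J. Le Potier, \emph{Syst\`emes coh\'erents et structures de niveau}, Ast\'erisque \textbf{214} (1993).

\bibitem[Ma]{Markman} E. Markman, \emph{Generators of the cohomology ring of moduli spaces of sheaves on symplectic surfaces}, J. Reine Angew. Math. \textbf{544} (2002).

\bibitem[MN]{MN} K. McGerty and T. Nevins, \emph{The pure cohomology of multiplicative quiver varieties}, Selecta Math. \textbf{27} (2021).

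\bibitem[Sc]{Schwarz} G. Schwarz, \emph{The topology of algebraic quotients}, in Topological Methods in Algebraic Transformation Groups, Progr. Math. \textbf{80}, Birkh\"auser, 1989.

\bibitem[Si]{Simpson} C. Simpson, \emph{Moduli of representations of the fundamental group of a smooth projective variety II}, Publ. Math. IH\'ES \textbf{80} (1994).

\end{thebibliography}

\end{document}
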